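\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Linear Recoloring of Graphs with Treewidth $d$\\ Using $d+3$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartier, Bousquet, Feghali, Heinrich, Moore and Pierron conjectured that if $k\ge d+3$, then any two $k$-colorings of an $n$-vertex $d$-degenerate graph are connected by $O(n)$ recolorings of single vertices. For $d$-degenerate chordal graphs and for graphs with treewidth $d\ge 2$, a linear bound has been known when $k\ge 2d+1$. We prove it for all $k\ge d+3$, which is best possible. We also prove the conjecture for graphs with bounded maximum degree and bounded treewidth. These results answer two questions of Bousquet and Bartier from 2019.
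\end{abstract}

\section{Introduction}

Many questions about sampling and modifying colorings of a graph lead to the study of local changes that turn one coloring into another.
This paper concerns the simplest such change.
The \emph{recoloring graph} $R_k(G)$ has the proper $k$-colorings of a graph $G$ as its vertices, and two colorings are adjacent if they differ at exactly one vertex.
If $G$ is $d$-degenerate and $k\ge d+2$, then $R_k(G)$ is connected~\cite{bib-dyer06+,bib-cereceda08+}.
Cereceda~\cite{bib-cereceda07} conjectured that its diameter is then $O(n^2)$, where $n$ is the number of vertices of $G$.
Bousquet and Heinrich~\cite{bib-bousquet22+} proved the bound $O(n^{d+1})$, and they obtained a quadratic bound for $k\ge 3(d+1)/2$.

Two colorings may differ at every vertex, so one cannot hope for a diameter that is less than linear.
Bousquet and Perarnau~\cite{bib-bousquet16+} showed that the diameter is linear when $k\ge 2d+2$.
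For planar graphs, the number of colors was lowered by discharging arguments, see e.g.~\cite{bib-dvorak20+,bib-cranston24}.
It is believed that one color more than is needed for connectivity is always enough.

\begin{conjecture}[Bartier, Bousquet, Feghali, Heinrich, Moore and Pierron~\cite{bib-bartier23+}]
\label{conj}
If $G$ is an $n$-vertex $d$-degenerate graph and $k\ge d+3$, then $R_k(G)$ has diameter $O(n)$.
\end{conjecture}

We study this conjecture for chordal graphs and for graphs of bounded treewidth; note that the degeneracy of a chordal graph is equal to its treewidth.
These classes contain the examples showing that $d+3$ cannot be decreased.
Indeed, $R_{d+1}(K_{d+1})$ has no edges, and if $G$ is a path completely joined to $K_{d-1}$, then $R_{d+2}(G)$ has quadratic diameter~\cite{bib-bonamy14+}.
A matching quadratic upper bound for $k\ge d+2$ was proven for chordal graphs in~\cite{bib-bonamy14+} and for all graphs with treewidth $d$ in~\cite{bib-bonamy18+} (a shorter proof appears in~\cite{bib-feghali19}).

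Linear bounds have so far required more colors.
Bousquet and Bartier~\cite{bib-bousquet19+} proved one for $d$-degenerate chordal graphs with $k\ge d+4$, with a constant depending on the maximum degree.
They asked whether $d+3$ colors suffice for chordal graphs with a constant depending only on $d$, and whether they suffice for graphs of bounded treewidth with a constant depending on the maximum degree.
With no assumption on the degrees, a linear bound was proven for treewidth two and $k=5$ by Bartier, Bousquet and Heinrich~\cite{bib-bartier21+}, and recently for treewidth $d\ge 2$ and $k\ge 2d+1$ by Wang and Lu~\cite{bib-wang25+}.
Our main result closes the gap between $d+3$ and $2d+1$.

\begin{theorem}
\label{main-thm}
There is a function $f(d)=2^{O(d^3)}$ with the following property.
If $G$ is an $n$-vertex graph with treewidth at most $d$ and $k\ge d+3$, then every $k$-coloring of $G$ can be transformed into any other so that each vertex is recolored at most $f(d)$ times.
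In particular, $R_k(G)$ has diameter at most $f(d)n$.
\end{theorem}

Theorem~\ref{main-thm} proves Conjecture~\ref{conj} for all chordal graphs.
It answers the first question of Bousquet and Bartier, and also the second one if $d$ stands for the treewidth.
The next theorem answers the second question when $d$ stands for the degeneracy, which can be much smaller.

\begin{theorem}
\label{degree-thm}
Let $\mathcal G$ be a class of $d$-degenerate graphs with bounded maximum degree. Suppose that either
\begin{itemize}
\item $\mathcal G$ has bounded treewidth and $k\ge d+3$, or
\item the graphs in $\mathcal G$ exclude a fixed minor and $k\ge d+4$.
\end{itemize}
Then there is a constant $p$ such that every $k$-coloring of a graph in $\mathcal G$ can be transformed into any other so that each vertex is recolored at most $p$ times.
\end{theorem}

Conjecture~\ref{conj} for general $d$-degenerate graphs remains open.

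The presentation of our proof resembles the work of Dvo\v r\'ak, Hebdige, Hl\'asek, Kr\'al' and Noel~\cite{bib-dvorak16+} on cyclic colorings.
They replace configurations with large faces by small models, which are tested against all colorings of the surrounding vertices.
They also choose only the form of their discharging rules, and obtain the amounts from the linear constraints saying that all final charges are non-negative.
Both steps have analogues here, but our charge does not come from Euler's formula: it counts the spare colors of a vertex.
The resulting linear program can be solved by hand, and no part of the proof needs a computer.

We use three ideas from earlier work on recoloring.
A moving buffer, in which vertices from the same class of a fixed coloring are recolored together, appears in~\cite{bib-bousquet19+}.
Fixing the color of a greedily chosen independent set to decrease the degeneracy is a main tool of~\cite{bib-bousquet22+}.
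Finally, equally colored vertices were identified to obtain a chordal graph in~\cite{bib-feghali19,bib-bartier21+}.

In Section~\ref{sec-constr}, we explain how our rules are designed and state their properties in two lemmas.
In Section~\ref{sec-redu}, we use these lemmas to reduce configurations and to derive both theorems.
The rules are listed in Section~\ref{sec-rules}, and the two lemmas are proven in Section~\ref{sec-analysis}.

\section{Notation}

We write $[k]$ for $\{1,\ldots,k\}$. All colorings, including partial ones, are proper, and they use colors from $[k]$.
A \emph{step} changes the color of one vertex so that the coloring stays proper, and a \emph{sequence} from $\alpha$ to $\beta$ is a sequence of steps transforming $\alpha$ into $\beta$.
Two colorings are \emph{$p$-close} if they are connected by a sequence that recolors each vertex at most $p$ times.
A sequence in $G$ \emph{extends} a sequence $\sigma$ in an induced subgraph $G[A]$ if its steps at the vertices of $A$ form $\sigma$.
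Note that extensions of $\sigma$ to different components of $G-A$ can be merged into a single extension.
The set of vertices at distance at most $\rho$ from a vertex or a set $X$ is denoted by $B(X,\rho)$.

A graph is \emph{chordal} if it has no induced cycle of length four or more.
We use the following standard facts.
A chordal graph with clique number $q$ is $q$-colorable.
Contracting an edge of a chordal graph yields a chordal graph and does not increase the clique number.
A graph has treewidth at most $d$ if and only if it is a spanning subgraph of a chordal graph with clique number at most $d+1$.

Suppose that the vertices of a graph are ordered as $v_1,v_2,\ldots$ The \emph{parents} of a vertex are the neighbors that precede it.
A finite graph is \emph{$d$-degenerate} if it has an ordering in which each vertex has at most $d$ parents.
Let $L$ assign a non-empty list $L(v)\subseteq[k]$ to each vertex $v$; an \emph{$L$-coloring} gives each vertex a color from its list.
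A vertex $v$ is \emph{pinned} if $|L(v)|=1$, and a parent $u$ of $v$ is \emph{active} if $L(u)\cap L(v)\ne\emptyset$.
The \emph{charge} of an unpinned vertex $v$ with $a$ active parents is $|L(v)|-a-2$.
The assignment $L$ is \emph{safe} if no pinned vertex has an active parent and every unpinned vertex has non-negative charge.
The purpose of this notion is the next lemma, whose proof is the usual argument from~\cite{bib-dyer06+,bib-cereceda08+}.

\begin{lemma}
\label{lm-extend}
Let $L$ be a safe list assignment for an ordered graph $G$, and let $A$ be a possibly empty initial segment of the ordering.
Suppose that the number $s$ of unpinned vertices outside $A$ is finite.
\begin{enumerate}
\item[(a)] Every $L$-coloring of $G[A]$ extends to an $L$-coloring of $G$.
\item[(b)] Let $\alpha$ and $\beta$ be $L$-colorings of $G$. Every sequence of $m$ steps that connects their restrictions to $A$ through $L$-colorings extends to a sequence of fewer than $2^s(m+1)$ steps that connects $\alpha$ and $\beta$ through $L$-colorings.
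\end{enumerate}
\end{lemma}

\begin{proof}
Add the vertices outside $A$ one at a time in the given order.
Only an active parent can have the same color as the added vertex $v$, so (a) follows by coloring greedily.
In (b), nothing needs to be done if $v$ is pinned.
Otherwise, whenever a parent is about to take the current color of $v$, first move $v$ to another color of $L(v)$ that does not appear on its active parents.
Such a color exists because the charge of $v$ is non-negative.
At the end, recolor $v$ to $\beta(v)$ if necessary.
This turns a sequence of $m'$ steps into one of at most $2m'+1$ steps, and the bound follows.
\end{proof}

We also assign charges to partial colorings.
If $\varphi$ is a partial coloring of an ordered graph and $v$ is uncolored, let $L_\varphi(v)$ be the set of colors that appear on no neighbor of $v$, and set
\[\ch_\varphi(v)=|L_\varphi(v)|-(\text{the number of uncolored parents of $v$})-2.\]
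If $\ch_\varphi(v)\ge 0$ for every uncolored vertex $v$, then $L_\varphi$ is safe for every subgraph induced by uncolored vertices.

\section{Construction of pinning rules}
\label{sec-constr}

The bound in Lemma~\ref{lm-extend} is exponential since a step at one vertex can force steps at vertices arbitrarily far from it.
This cascade stops at pinned vertices.
However, pinning a vertex removes a color from the lists of its parents, which can decrease their charge.
With $d+3$ colors, each vertex is guaranteed only one unit of charge, so we need rules that pin a prescribed set of vertices and cost no vertex more than one unit.

Our model configuration is a power of a path.
Fix $q\ge 2$. For an integer $t\ge 0$, the \emph{ladder} $\Lambda_t$ is the graph on the integers greater than $t$ in which $i$ and $j$ are adjacent if $0<|i-j|<q$.
The \emph{class} of $i$ is the element of $[q]$ congruent to $i$ modulo $q$.
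We want the first $q$ vertices of the ladder to keep all colors and all distant vertices to be pinned.

Split $\Lambda_0$ into blocks of $q$ consecutive vertices, numbered by $\ell=0,1,\ldots$, and consider rules of the following form.
In the block $\ell$, each vertex of class $c\le x_\ell$ is pinned to the color $c$, and each vertex of class $c>x_\ell$ loses the colors $1,\ldots,y_\ell$ other than $c$.
If $x_\ell\le y_\ell$, then an unpinned vertex of this block has at least $k-y_\ell$ colors and at most $q-1-x_\ell$ active parents.
So we are led to the linear constraints
\[x_0=y_0=0,\qquad x_{\ell+1}\le y_\ell,\qquad 0\le y_\ell-x_\ell\le k-q-1,\]
where the middle one ensures that pinned vertices have no active parents, and we need $x_\ell$ to reach $q$.
This is infeasible for $k=q+1$, as the quadratic lower bound suggests it should be.
For $k\ge q+2$, we can take $x_\ell=\ell-1$ and $y_\ell=\ell$ for $1\le\ell\le q+1$.
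This solution leads to the next lemma.

\begin{lemma}
\label{lm-ladder}
Let $q\ge 2$, $k\ge q+2$ and $r=q(q+2)$. There are list assignments $M_t$ for $\Lambda_t$, $t\ge 0$, such that
\begin{enumerate}
\item[(a)] $M_t(i)=[k]$ if $t<i\le t+q$, and $|M_t(i)|=1$ if $i\ge t+r$,
\item[(b)] $M_{t-1}(i)\subseteq M_t(i)$ if $i>t\ge 1$, and
\item[(c)] $M_t$ is safe for every ordering that starts with $t+1,\ldots,t+q$ in any order and continues increasingly.
\end{enumerate}
\end{lemma}

The same solution, in which one color is dealt with at each distance, can be used in any ordered graph.

\begin{lemma}
\label{lm-pin}
Let $G$ be a finite ordered graph. To every partial coloring $\varphi$ of $G$ and every set $X\subseteq V(G)$, one can assign a partial coloring $\varphi[X]$ extending $\varphi$ so that the following holds.
\begin{enumerate}
\item[(a)] If $\ch_\varphi(v)\ge a\ge 0$ for every uncolored vertex $v$, then $\varphi[X]$ colors all vertices of $X$, and $\ch_{\varphi[X]}(v)\ge a-1$ for every vertex $v$ that remains uncolored.
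\item[(b)] Suppose that $X$ is the union of sets $X_1,\ldots,X_m$ at pairwise distance more than $2k$. Then no vertex outside $B(X,k)$ is newly colored, and the restriction of $\varphi[X]$ to $B(X_j,k)$ depends only on $X_j$ and on the restriction of $\varphi$ to $B(X_j,k)$.
\end{enumerate}
\end{lemma}

The proofs of Lemmas~\ref{lm-ladder} and~\ref{lm-pin}, given in Sections~\ref{sec-rules} and~\ref{sec-analysis}, do not use anything from Section~\ref{sec-redu}.

\section{Reducible configurations}
\label{sec-redu}

In this section, we identify parts of a graph that can absorb recolorings without passing them on to distant vertices, and we use them to prove Theorems~\ref{main-thm} and~\ref{degree-thm}.

\subsection{Configurations in chordal graphs}
\label{sec-conf}

Throughout this subsection, $q\ge 2$, $k\ge q+2$ and $r=q(q+2)$.
Let $H$ be a connected chordal graph with clique number at most $q$, let $K$ be a non-empty clique of $H$, and fix a coloring $\gamma:V(H)\to[q]$.

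Define the length of an edge $uv$ traversed from $u$ to $v$ to be the element of $[q-1]$ congruent to $\gamma(v)-\gamma(u)$ modulo $q$.
The \emph{height} $h(v)$ of a vertex $v$ is the minimum of $\gamma(u)$ plus the length of a walk from $u$ to $v$, taken over all $u\in K$ and all such walks.
Thus $h(v)$ is a positive integer congruent to $\gamma(v)$ modulo $q$, and the following holds.
\begin{enumerate}
\item[(H1)] If $v\in K$, then $h(v)=\gamma(v)$.
\item[(H2)] If $uv$ is an edge, then $0<|h(u)-h(v)|<q$.
\item[(H3)] Every vertex outside $K$ has a neighbor of smaller height.
\end{enumerate}
For $t\ge 0$, let $S_t$ be the set of vertices of height at most $t$, and let $V_t=K\cup B(S_t,1)$.
Note that $K=V_0\subseteq V_1\subseteq\cdots$ and that $V_t=V(H)$ for large $t$.
A \emph{$t$-configuration} is the vertex set $C$ of a component of $H-V_t$.
Its \emph{boundary} $\partial C$ is the set of vertices outside $C$ with a neighbor in $C$.

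\begin{lemma}
\label{lm-boundary}
If $C$ is a $t$-configuration, then $\partial C$ is a clique, $t<h(v)\le t+q$ for every $v\in\partial C$, and $h(v)\ge t+2$ for every $v\in C$.
\end{lemma}

\begin{proof}
There is no edge between $C$ and $S_t$. Hence the vertices of $\partial C$ have height greater than $t$, and by (H3) the vertices of $C$ have height at least $t+2$.
If $S_t$ is empty, then $\partial C\subseteq K$ and we are done by (H1).

Suppose that $S_t$ is non-empty.
By (H3), each vertex of $S_t$ is joined to the clique $K$ by a path inside $S_t$.
So $H[S_t]$ is connected and $K\subseteq B(S_t,1)$.
It follows that every vertex of $\partial C$ has a neighbor in $S_t$, and its height is less than $t+q$ by (H2).
If $u,v\in\partial C$ were distinct and non-adjacent, then a shortest path from $u$ to $v$ with interior in $C$ and a shortest one with interior in $S_t$ would form an induced cycle of length at least four.
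\end{proof}

By (H2) and Lemma~\ref{lm-boundary}, the height is a homomorphism from $H[C\cup\partial C]$ to the ladder $\Lambda_t$.
We say that a coloring $\varphi$ is \emph{$t$-folded} on a $t$-configuration $C$ if there is an $M_t$-coloring $\mu$ of $\Lambda_t$ such that $\varphi(v)=\mu(h(v))$ for all $v\in C\cup\partial C$.
A configuration can be arbitrarily large and can contain vertices of arbitrarily large degree.
The next lemma shows that once its coloring is folded, it is reducible with respect to any behavior of its boundary.

\begin{lemma}
\label{lm-reducible}
Let $C$ be a $t$-configuration.
\begin{enumerate}
\item[(a)] Every coloring of $H[\partial C]$ extends to a $t$-folded coloring of $H[C\cup\partial C]$.
\item[(b)] Let $\varphi$ and $\varphi'$ be $t$-folded colorings of $H[C\cup\partial C]$, and let $\sigma$ be a sequence of $m$ steps in $H[\partial C]$ between their restrictions. Then $\sigma$ extends to a sequence from $\varphi$ to $\varphi'$ that recolors each vertex at most $2^r(m+1)$ times and recolors no vertex of height at least $t+r$.
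\end{enumerate}
\end{lemma}

\begin{proof}
The height maps the clique $\partial C$ bijectively onto a clique $A\subseteq\{t+1,\ldots,t+q\}$ of $\Lambda_t$, and all vertices of $A$ have the list $[k]$.
Thus colorings and sequences in $H[\partial C]$ can be viewed as $M_t$-colorings and sequences in $\Lambda_t[A]$.
By Lemma~\ref{lm-ladder}, $M_t$ is safe for an ordering that starts with $A$, and fewer than $r$ vertices are unpinned.
Part (a) now follows from Lemma~\ref{lm-extend}(a).

For (b), let $\mu$ and $\mu'$ be $M_t$-colorings of the ladder that define $\varphi$ and $\varphi'$.
Lemma~\ref{lm-extend}(b) extends $\sigma$ to a sequence from $\mu$ to $\mu'$ with fewer than $2^r(m+1)$ steps, none of which is at a pinned vertex.
Replace each step at a vertex $i$ of the ladder by the same change of color at all vertices of $C\cup\partial C$ with height $i$, one after another.
These vertices form an independent set, so all intermediate colorings are proper.
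\end{proof}

\subsection{Reduction of chordal graphs}

We now prove Theorem~\ref{main-thm} for chordal graphs. To make the induction work, we also keep the colors on a clique unchanged.
Define $g(1)=1$, and for $q\ge 2$ let
\[g(q)=r2^{r+1}\bigl(q\,g(q-1)+1\bigr),\qquad\text{where $r=q(q+2)$.}\]
Note that $g(q)=2^{O(q^3)}$.

\begin{lemma}
\label{lm-chordal}
Let $q\ge 1$ and $k\ge q+2$, let $H$ be a chordal graph with clique number at most $q$, and let $K$ be a possibly empty clique of $H$.
Any two $k$-colorings $\alpha$ and $\beta$ of $H$ that agree on $K$ are connected by a sequence that recolors no vertex of $K$ and recolors every other vertex at most $g(q)$ times.
\end{lemma}

\begin{proof}
We use induction on $q$. If $q=1$, then $H$ has no edges and the statement is clear. Let $q\ge 2$.
The components of $H$ can be treated separately.
If a component is disjoint from $K$, attach a new pendant vertex to one of its vertices $v$, give it the same color different from $\alpha(v)$ and $\beta(v)$ in both colorings, and let it play the role of $K$.
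So we can assume that $H$ is connected and $K$ is non-empty, and we use the notation of Subsection~\ref{sec-conf}.

Call a coloring of $H$ \emph{$t$-good} if it is $t$-folded on every $t$-configuration.
If $t$ is large, then there is no $t$-configuration and $\alpha$ is $t$-good.
We claim that for $t\ge 1$, every $t$-good coloring $\varphi$ can be transformed into a $(t-1)$-good coloring so that
\begin{enumerate}
\item[($\ast$)] only vertices $v\notin K$ with $t<h(v)<t+r$ are recolored, and each of them at most $2^r(q\,g(q-1)+1)$ times.
\end{enumerate}

We treat the $(t-1)$-configurations one at a time.
They are pairwise non-adjacent and their boundaries will not be recolored, so they do not affect each other.
Let $C$ be one of them.
By Lemma~\ref{lm-reducible}(a), there is a $(t-1)$-folded coloring $\varphi'$ of $H[C\cup\partial C]$ that agrees with $\varphi$ on $\partial C$.
Our aim is to transform $\varphi$ into $\varphi'$ on $C$.

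Let $X=C\cap V_t$.
We first find a sequence $\sigma$ from $\varphi$ to $\varphi'$ in $H[X\cup\partial C]$ that recolors only vertices of $X$, each at most $g(q-1)$ times.
If $X$ is empty, then so is $\sigma$.
Otherwise, recall from Lemma~\ref{lm-boundary} that the vertices of $C$ have height at least $t+1$, and those of the clique $\partial C$ have distinct heights, all at least $t$.
Each vertex of $X$ has a neighbor in $S_t$, and this neighbor must be the unique vertex $x\in\partial C$ of height $t$.
Hence $x$ is adjacent to all other vertices of $X\cup\partial C$; in particular, $t<h(v)<t+q$ for every $v\in X$.
The chordal graph $H[X\cup\partial C]-x$ therefore has clique number at most $q-1$, and neither $\varphi$ nor $\varphi'$ uses the color $\varphi(x)$ on it.
We obtain $\sigma$ by applying the induction hypothesis to this graph, the clique $\partial C\setminus\{x\}$ and the remaining $k-1$ colors.

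The set $C\setminus X$ is a union of $t$-configurations. Let $C'$ be one of them, and note that $\partial C'\subseteq X\cup\partial C$.
The coloring $\varphi$ is $t$-folded on $C'$ by assumption, and $\varphi'$ is $t$-folded on $C'$ by Lemma~\ref{lm-ladder}(b).
The sequence $\sigma$ has at most $q\,g(q-1)$ steps at the clique $\partial C'$.
We extend these steps to $C'$ using Lemma~\ref{lm-reducible}(b).
Merging the extensions over all $C'$ gives a sequence from $\varphi$ to $\varphi'$ on $C$ that satisfies ($\ast$). This proves the claim.

Applying the claim for decreasing values of $t$, we transform $\alpha$ into a $0$-good coloring.
By ($\ast$), each vertex is recolored for at most $r-1$ values of $t$.
We do the same with $\beta$.
The two resulting colorings agree on $V_0=K$, so Lemma~\ref{lm-reducible}(b) with $m=0$ connects them on each $0$-configuration.
In total, each vertex is recolored at most
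\[2(r-1)\,2^r\bigl(q\,g(q-1)+1\bigr)+2^r\le g(q)\]
times, and no vertex of $K$ is recolored.
\end{proof}

\subsection{Graphs with bounded treewidth}

A coloring of a graph need not be proper for a chordal supergraph.
We contract the offending edges, and use Lemma~\ref{lm-chordal} only to make one color free.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Set $f(0)=1$ and $f(d)=f(d-1)+2g(d+1)+2$. We use induction on $d$; the case $d=0$ is clear.
Let $G^+$ be a chordal graph with clique number at most $d+1$ that contains $G$ as a spanning subgraph, and let $\alpha$ and $\beta$ be $k$-colorings of $G$.

Contract all edges of $G^+$ whose ends have the same color in $\alpha$.
The resulting graph $H$ is chordal, its clique number is at most $d+1$, and $\alpha$ induces a proper coloring of $H$.
By Lemma~\ref{lm-chordal}, this coloring is $g(d+1)$-close to one that uses only the colors $1,\ldots,d+1$.
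Each vertex of $H$ corresponds to a set of vertices that is monochromatic in $\alpha$, and thus independent in $G$, and each edge of $G$ corresponds to an edge of $H$.
So we can perform each step on all vertices of the corresponding set in turn.
It follows that $\alpha$ is $g(d+1)$-close to a coloring $\alpha'$ of $G$ that does not use the color $k$.
In the same way, we obtain a coloring $\beta'$ from $\beta$.

Let $I$ be a color class of a $(d+1)$-coloring of $G^+$, and recolor the vertices of $I$ with the color $k$ in both $\alpha'$ and $\beta'$.
The graph $G^+-I$ is chordal and $d$-colorable, so $G-I$ has treewidth at most $d-1$.
By induction, the restrictions of $\alpha'$ and $\beta'$ to $G-I$ are $f(d-1)$-close as $(k-1)$-colorings.
The corresponding sequence avoids the color $k$ and is therefore valid in $G$.
We conclude that $\alpha$ and $\beta$ are $f(d)$-close.
\end{proof}

\subsection{Graphs with bounded degree}

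Let $Z$ be a set of vertices of a graph $G$, and join two vertices of $Z$ if their distance in $G$ is at most $\rho$.
The components of the resulting graph are the \emph{$\rho$-clusters} of $Z$.
A class $\mathcal G$ has \emph{asymptotic dimension} at most $D$ if for every $\rho$ there is $w$ such that the vertex set of each $G\in\mathcal G$ is the union of sets $Z_0,\ldots,Z_D$, where any two vertices in the same $\rho$-cluster of some $Z_j$ are at distance at most $w$ in $G$.

\begin{proposition}[Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott~\cite{bib-bonamy24+}]
\label{prop-dim}
Every class of graphs with bounded treewidth has asymptotic dimension at most $1$, and every class of graphs excluding a fixed minor has asymptotic dimension at most $2$.
\end{proposition}

Theorem~\ref{degree-thm} follows from Proposition~\ref{prop-dim} and the next theorem.

\begin{theorem}
\label{dim-thm}
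Let $\mathcal G$ be a class of $d$-degenerate graphs with bounded maximum degree and asymptotic dimension at most $D$, and let $k\ge d+D+2$.
There is a constant $p$ such that any two $k$-colorings of a graph in $\mathcal G$ are $p$-close.
\end{theorem}

\begin{proof}
Let $w$ be the constant from the definition for $\rho=2k$; by a cluster we mean a $2k$-cluster.
Set $\rho_j=j(2k+w)$, and let $N$ be an upper bound on $|B(v,\rho_D+w+1)|$ over all vertices $v$ of all graphs in $\mathcal G$.
Fix $G\in\mathcal G$, the sets $Z_0,\ldots,Z_D$, an ordering $v_1,\ldots,v_n$ in which each vertex has at most $d$ parents, and a coloring $\alpha$ of $G$.

For $0\le i\le n$, let $\varphi_i^0$ be the restriction of $\alpha$ to $\{v_1,\ldots,v_i\}$, let $\varphi_i^j=\varphi_i^{j-1}[Z_j]$ for $j\in[D]$, and write $\varphi_i=\varphi_i^D$.
In $\varphi_i^0$, all colored neighbors of an uncolored vertex are its parents, so its charge is at least $k-d-2\ge D$.
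By Lemma~\ref{lm-pin}(a), all charges in $\varphi_i$ are non-negative and all uncolored vertices belong to $Z_0$.
Note that $\varphi_n=\alpha$ and that $\varphi_0$ does not depend on $\alpha$.
We will show that any coloring of $G$ extending $\varphi_i$, $i\ge 1$, can be transformed into one extending $\varphi_{i-1}$ by fewer than $2^N$ steps, all of them in $B(v_i,\rho_D+w+1)$.

To do so, we repeat the construction without the clusters near $v_i$.
Let $\psi^0=\varphi_{i-1}^0$ and $\psi^j=\psi^{j-1}[Z'_j]$, where $Z'_j$ is the union of the clusters of $Z_j$ at distance more than $\rho_{j-1}+k$ from $v_i$.
We claim that both $\varphi_i^j$ and $\varphi_{i-1}^j$ extend $\psi^j$, and that they have the same restriction to $V(G)\setminus B(v_i,\rho_j)$ as $\psi^j$.
This is clear for $j=0$. Suppose that it holds for $j-1$, and let $X$ be a cluster of $Z_j$.
If $X\subseteq Z'_j$, then $B(X,k)$ is disjoint from $B(v_i,\rho_{j-1})$, and by Lemma~\ref{lm-pin}(b) the three partial colorings change in the same way on $B(X,k)$.
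Otherwise, $\psi^j$ colors no new vertex of $B(X,k)$, and $B(X,k)\subseteq B(v_i,\rho_j)$.
The claim follows.

Let $\psi=\psi^D$. By Lemma~\ref{lm-pin}(a), all charges in $\psi$ are non-negative.
Consider the subgraph induced by the vertices not colored by $\psi$, and let $U$ be the union of its components that meet $B(v_i,\rho_D)$.
By the claim, all vertices of $U$ outside this ball belong to $Z_0$.
Every connected subset of $Z_0$ lies in a single cluster, so $U\subseteq B(v_i,\rho_D+w+1)$.

Now let $\theta$ be a coloring of $G$ extending $\varphi_i$.
By Lemma~\ref{lm-extend}(a), there is a coloring $\theta'$ of $G$ extending $\varphi_{i-1}$.
Both extend $\psi$, and every neighbor of $U$ outside $U$ is colored by $\psi$.
Lemma~\ref{lm-extend}(b), applied to $G[U]$ with the lists $L_\psi$ and $A=\emptyset$, changes $\theta$ to $\theta'$ on $U$ in fewer than $2^N$ steps.
The resulting coloring extends $\varphi_{i-1}$, because all vertices colored by $\varphi_{i-1}$ but not by $\psi$ lie in $U$.

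Doing this for $i=n,\ldots,1$ transforms $\alpha$ into a coloring extending $\varphi_0$, and each vertex is recolored for at most $N$ values of $i$.
Finally, each component of the subgraph induced by the vertices not colored by $\varphi_0$ lies in a cluster of $Z_0$, and so has at most $N$ vertices.
By Lemma~\ref{lm-extend}(b), any two colorings extending $\varphi_0$ are $2^N$-close.
Hence the theorem holds with $p=(2N+1)2^N$.
\end{proof}

\section{Pinning rules}
\label{sec-rules}

We now define the lists $M_t$ from Lemma~\ref{lm-ladder} and the partial coloring $\varphi[X]$ from Lemma~\ref{lm-pin}.

\subsection{Rules for the ladder}

The \emph{level} of a vertex $i$ of $\Lambda_t$ is
\[\ell=\max\bigl\{0,\ \lceil i/q\rceil-\lceil t/q\rceil-1\bigr\}.\]
The list of a vertex $i$ with class $c$ and level $\ell$ is given by the following table.

\begin{center}
\begin{tabular}{|c|ccc|}
\hline
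 & $\ell<c$ & $\ell=c$ & $\ell>c$\\
\hline
$M_t(i)$ & $\{\ell+1,\ldots,k\}$ & $\{c,\ldots,k\}$ & $\{c\}$\\
\hline
\end{tabular}
\end{center}

\subsection{Rules for general ordered graphs}

The partial coloring $\varphi[X]$ is obtained from $\varphi$ in $k$ rounds.
In the round $c$, for $c=1,\ldots,k$, we scan the uncolored vertices of $B(X,k-c)$ according to the ordering of the graph.
A scanned vertex receives the color $c$ if none of its neighbors has this color at that moment, and it stays uncolored otherwise.

\section{Analysis of final charges}
\label{sec-analysis}

It remains to verify that the rules have the properties stated in Section~\ref{sec-constr}.

\subsection{Final charges in the ladder}

\begin{proof}[Proof of Lemma~\ref{lm-ladder}]
A vertex $i\le t+q$ has level $0$, and a vertex $i\ge t+q(q+2)$ has level at least $q+1$. This gives (a).
Replacing $t$ by $t-1$ does not decrease the level of any vertex, and for a fixed class the lists in the table can only shrink as the level grows. This gives (b).

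To prove (c), consider a vertex $i$ with class $c$ and level $\ell$. It has at most $q-1$ parents.
If $\ell=0$, then its list is $[k]$ and its charge is at least $k-q-1>0$.
Suppose that $\ell\ge 1$. Then $i>t+q$, and the parents of $i$ are $i-q+1,\ldots,i-1$.
Those with classes $1,\ldots,c-1$ have level $\ell$, and those with classes $c+1,\ldots,q$ have level $\ell-1$.

If $\ell\le c$, then $|M_t(i)|\ge k-\ell\ge 2$, and $M_t(i)$ contains no color smaller than $\ell$.
The parents with classes $1,\ldots,\ell-1$ are pinned to the colors $1,\ldots,\ell-1$, so they are not active.
Hence $i$ has at most $q-\ell$ active parents, and its charge is at least
\[(k-\ell)-(q-\ell)-2=k-q-2\ge 0.\]

If $\ell>c$, then $i$ is pinned to the color $c$.
A parent with class $c'<c$ is pinned to $c'$.
A parent with class $c'>c$ has level $\ell-1$, so every color in its list is at least $\min\{c',\ell\}>c$.
Thus $i$ has no active parent.
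\end{proof}

\subsection{Final charges in general ordered graphs}

\begin{proof}[Proof of Lemma~\ref{lm-pin}]
Let $v$ be a vertex that is not colored by $\varphi[X]$, and consider the round $c$.
Only the color $c$ is assigned in this round, so the charge of $v$ drops by at most one.
Moreover, it can drop only if no neighbor of $v$ had the color $c$ before the round, some neighbor receives it during the round, and no parent of $v$ does.

Suppose that the charge drops. Since a neighbor of $v$ is scanned, $v\in B(X,k-c+1)$.
If $v$ itself were scanned, then no neighbor would have the color $c$ at that moment, as the only neighbors scanned before $v$ are its parents.
So $v$ would be colored, which is not the case.
Hence the distance from $v$ to $X$ is exactly $k-c+1$.

This distance determines $c$, so the charge of $v$ drops in at most one round, and it never drops if $v\in X$.
On the other hand, a vertex of $X$ that stays uncolored is scanned in every round, and so all $k$ colors appear on its neighbors at the end.
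Its final charge would then be negative, although its initial charge is non-negative.
Therefore all vertices of $X$ are colored, and (a) holds.

In (b), the sets $B(X_j,k)$ are pairwise disjoint.
A vertex of $B(X_j,k)$ is scanned in the round $c$ exactly when it is uncolored and belongs to $B(X_j,k-c)$, and in that case all its neighbors lie in $B(X_j,k)$.
No other vertex is scanned.
So the rules act on each set $B(X_j,k)$ separately and use only the colors inside it, which proves (b).
\end{proof}

\end{document}
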